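# Orthonormal bases at the Heisenberg limit on every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agaskar and Lu determined how well a single signal on a graph can be localized in both vertex and frequency. Their motivation was to find the limits for transforms all of whose atoms are localized. We prove that on every graph, for every ε, there is an orthonormal basis in which every vector has 99% of its energy in a frequency interval of length ε and 99% in a ball of radius O(1/ε). The constant is absolute and the order 1/ε is optimal. We also construct exactly band-limited, localized orthonormal wavelets on every graph, bound second-moment spreads, and prove a Balian–Low theorem for graphs. The main tool is a monotonicity property of randomly pivoted Gram–Schmidt.

## 1. Introduction

Let $G$ be a connected graph with vertex set $V$, where $2\le n=|V|<\infty$. Write $d$ for the hop distance and $B(x,r)$ for closed balls. Let $L$ be any real symmetric matrix with
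$$0\le L\le 2,\qquad L(x,y)=0\ \text{ if } d(x,y)>1 .$$
The main example is the normalized Laplacian, with arbitrary edge weights.

We measure frequency by $\Theta=\arccos(1-L)$, which is the usual frequency on a cycle. Let $E(I)$ be the spectral projection of $\Theta$ for an interval $I$. A frequency interval of length $\varepsilon$ corresponds to an eigenvalue interval of length at most $\varepsilon$.

A unit vector $\psi$ is **$\eta$-concentrated** on $B\subset V$ if $\|1_{V\setminus B}\psi\|^2\le\eta$. It is $\eta$-concentrated on $I$ if $\|(1-E(I))\psi\|^2\le\eta$. The letter $C$ denotes absolute constants, and $\|\cdot\|_F$ is the Frobenius norm.

### Previous results

On the line, the Balian–Low theorem forbids well-localized orthonormal Gabor bases. Nevertheless, Bourgain's basis [4], Wilson bases [8] and Meyer's wavelets are orthonormal and localized in both domains. On graphs the following is known.

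- **Single signals.** The exact tradeoff is known for second moments (Agaskar–Lu [1]) and for energy concentration (Tsitsvero–Barbarossa–Di Lorenzo [20]).
- **Redundant frames.** Smooth filters applied to all impulses give jointly localized frames on any graph [9, 18]. The redundancy equals the number of bands. See the survey [17].
- **Orthonormal systems.** Narang and Ortega [15] construct two-channel orthogonal filter banks on bipartite graphs. The localization estimates for diffusion wavelets [6] rely on doubling-type geometry.
- **Bases on arbitrary graphs.** Li, Jin and Shuman [12] construct exactly band-limited bases. These are not orthogonal within a band, and their vertex localization is studied empirically.

If a graph splits into small pieces after deleting few edges, one can diagonalize the pieces. Expanders do not split in this way. To my knowledge, no earlier result gives an orthonormal basis of prescribed frequency resolution on arbitrary graphs with a localization radius independent of the graph.

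### New results

**Theorem 1 (wave packets).** Let $0<\eta\le 1/2$ and $0<\varepsilon\le1$. Then $\mathbb R^V$ has an orthonormal basis in which every vector is $\eta$-concentrated on a frequency interval of length $\varepsilon$ and on a ball of radius
$$\frac{C\,\eta^{-2}\log^2(1/\eta)}{\varepsilon}.$$

The bound does not depend on the size, degrees, weights or geometry of the graph.

The order $1/\varepsilon$ cannot be improved even for one vector. On a cycle with $n\ge1/\varepsilon$, suppose a vector is $\frac19$-concentrated on $B$ and on an interval $I$ of length $\varepsilon$. Then $\|1_BE(I)\|\ge\frac13$. But $\|1_BE(I)\|_F^2=|B|\operatorname{rank}E(I)/n\le3\varepsilon|B|$, so $|B|\ge 1/(27\varepsilon)$.

**Theorem 2 (band-limited wavelets).** Let $0<\eta\le1/2$. Let $J_1,\dots,J_m\subset[0,\pi]$ be disjoint intervals, listed from left to right, of lengths $w_i>0$. Put $w_0=w_{m+1}=\pi$, $t_0=-\infty$ and $t_{m+1}=\infty$.

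There are cut points $t_i\in J_i$ such that, for each $0\le i\le m$, the range of $E([t_i,t_{i+1}))$ has an orthonormal basis in which every vector is $\eta$-concentrated on a ball of radius
$$\frac{C_\eta\log^2 n}{\min(w_i,w_{i+1})}.$$
Here $C_\eta$ depends only on $\eta$.

The windows $[2^{-j},1.01\cdot2^{-j}]$ give an orthonormal wavelet basis on every graph. Each wavelet of level $j$ has all its frequencies in $[2^{-j-1},1.01\cdot2^{-j}]$ and is concentrated within radius $O_\eta(2^j\log^2n)$.

At least one logarithm is necessary. On a cubic expander, with $J_1$ inside the spectral gap, the lowest band is spanned by the constant vector.

Next consider second moments. For a unit vector put
$$\Delta_g^2(\psi)=\min_x\sum_y d(x,y)^2\psi(y)^2,\qquad \Delta_\lambda^2(\psi)=\min_{u\in\mathbb R}\|(L-u)\psi\|^2 .$$
The first is the graph spread of [1]. The spectral spread $\langle\psi,L\psi\rangle$ of [1] is centered at frequency zero and has the same mean over every orthonormal basis. We therefore give each vector its own center.

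**Theorem 3 (spreads).** For every $R>0$ there is an orthonormal basis $\psi_1,\dots,\psi_n$ with both of the following properties.

1. For every $\delta\in(0,1)$, all but at most $\delta n$ of its vectors satisfy $\Delta_g\le CR/\delta^2$ and $\Delta_\lambda\le C/(R\delta)$.
2. $\frac1n\sum_l\Delta_g^2(\psi_l)\le CR^2\log^3n$ and $\frac1n\sum_l\Delta_\lambda^2(\psi_l)\le CR^{-2}\log n$.

Wilson bases decay exponentially in both domains. On graphs, polynomial dependence on $\eta$ is unavoidable.

**Theorem 4 (Balian–Low theorem for graphs).** There are constants $\varepsilon_0,c_*>0$ and $q\in\mathbb N$ with the following property. For every integer $R\ge1$ there is a connected unweighted $q$-regular graph, with $L$ its normalized Laplacian, on which no orthonormal basis has every vector $c_*R^{-4}$-concentrated on a ball of radius $R$ and on an interval of length $\varepsilon_0$.

Thus the best constant in Theorem 1 lies between the orders $\eta^{-1/4}$ and $\eta^{-2}\log^2(1/\eta)$.

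Finally, Section 7 disproves the conjecture of [1] that diffusion kernels are always close to optimally localized.

## 2. Two lemmas on orthonormal bases

### Random Gram–Schmidt preserves locality

Let $\mathcal H$ be a real or complex inner product space of dimension $k$. Let $(\phi_z)_{z\in Z}$ be a Parseval frame over a σ-finite measure space, so that $\int\phi_z\phi_z^*\,dz=1$.

Start with $Q_k=1$. For $l=k,k-1,\dots,1$, draw a **pivot** $s_l$ with density $\|Q_l\phi_s\|^2/l$, and set
$$\psi_l=\frac{Q_l\phi_{s_l}}{\|Q_l\phi_{s_l}\|},\qquad Q_{l-1}=Q_l-\psi_l\psi_l^* .$$
Each $Q_l$ is an orthogonal projection of rank $l$, and $(\psi_l)$ is an orthonormal basis.

This procedure is the determinantal sampling algorithm of [11], and a case of randomly pivoted Cholesky [5]. Deterministic pivoting is used to compute localized orbitals in [7]. What is new here is the locality estimate below.

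A **cost** is a measurable function $c:Z\times Z\to[0,\infty)$. It has **type $\beta$** if
$$\iint c(z,z')\,d\mu(z)\,d\mu(z')\le\beta\int c(s,z)\,d\mu(z)$$
for every $s\in Z$ and every probability measure $\mu$. By the triangle inequality, a pseudometric has type 2 and its square has type 4. A squared Euclidean distance has type 2, because the left side is twice the variance. Define
$$\mathcal E(c)=\iint c(z,z')|\langle\phi_z,\phi_{z'}\rangle|^2\,dz\,dz',\qquad c[l]=\int c(s_l,z)|\langle\psi_l,\phi_z\rangle|^2\,dz,$$
and assume $\mathcal E(c)<\infty$.

**Lemma 5.**

(a) If $c$ has type 2, then $\mathbb E\,c[l]\le\mathcal E(c)/l$. If $c$ has type 4, then $\mathbb E\,c[l]\le k^2\mathcal E(c)/l^3$.

(b) If $c\le1$ has type 2, $A\subset Z$ is measurable and $0<\delta\le1$, then
$$\mathbb E\sum_{l:\,s_l\in A}c[l]\le\delta\int_A\|\phi_z\|^2dz+\mathcal E(c)\log(e/\delta).$$

*Proof.* Put $Q_l(z,z')=\phi_z^*Q_l\phi_{z'}$ and $\mathcal E_l=\iint c(z,z')\,|Q_l(z,z')|^2\,dz\,dz'$. The function
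$$\mu_l(z)=|\phi_z^*\psi_l|^2=\frac{|Q_l(s_l,z)|^2}{Q_l(s_l,s_l)}$$
is a probability density. The law of the pivot gives
$$\mathbb E(\psi_l\psi_l^*\mid Q_l)=Q_l/l,\qquad \mathbb E(c[l]\mid Q_l)=\mathcal E_l/l. \tag{1}$$

We have $Q_{l-1}(z,z')=Q_l(z,z')-\phi_z^*\psi_l\psi_l^*\phi_{z'}$. The subtracted term has conditional mean $Q_l(z,z')/l$ and squared modulus $\mu_l(z)\mu_l(z')$. Expanding the square, and using the type inequality at $s=s_l$, gives
$$\mathbb E(\mathcal E_{l-1}\mid Q_l)=\Big(1-\frac2l\Big)\mathcal E_l+\mathbb E\Big(\iint c\,d\mu_l\,d\mu_l\,\Big|\,Q_l\Big)\le\Big(1+\frac{\beta-2}{l}\Big)\mathcal E_l .$$
For $\beta=2$ this yields $\mathbb E\mathcal E_l\le\mathcal E(c)$. For $\beta=4$ it yields
$$\mathbb E\mathcal E_l\le\frac{(k+1)(k+2)}{(l+1)(l+2)}\,\mathcal E(c)\le\frac{k^2}{l^2}\,\mathcal E(c).$$
Together with (1), this proves (a).

By (1), $\mathbb EQ_l=(l/k)\cdot1$, so each pivot has marginal density $\|\phi_s\|^2/k$. For (b), use this fact and $c[l]\le1$ when $l\le\delta k$. For the remaining terms use (a) and $\sum_{\delta k<l\le k}1/l\le\log(e/\delta)$. ∎

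For an orthogonal projection $P$ on $\mathbb R^V$, we use the frame $\phi_x=P\delta_x$ of its range. Then
$$\mathcal E(c)=\sum_{x,y}c(x,y)P(x,y)^2,\qquad c[l]=\sum_yc(s_l,y)\psi_l(y)^2 .$$

The lemma also applies to Wannier functions.

**Corollary 6.** Let $P$ be the orthogonal projection onto a $k$-dimensional subspace of $L^2(\mathbb R^m)$ whose elements have finite second moments. Put $\Omega_I=\frac12\iint|x-y|^2|P(x,y)|^2\,dx\,dy$. The subspace has an orthonormal basis whose position variances sum to at most $2(1+\log k)\,\Omega_I$.

*Proof.* Apply Lemma 5(a) with $\phi_x=P(\cdot,x)$ and $c=|x-y|^2$. The variance of $\psi_l$ is at most $c[l]$. ∎

Marzari and Vanderbilt [13] showed that this sum is always at least $\Omega_I$. Sharper decay is known for periodic systems [14] and for gapped systems on $\mathbb Z^2$ with zero Chern number [2]. Corollary 6 needs no assumption on periodicity, gap, topology or dimension.

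### Absorbing exceptional vectors

The next lemma mixes a few bad vectors into many good ones. This idea comes from Bourgain's construction [4].

**Lemma 7.** Let $0<\eta\le1$, and let $\psi_1,\dots,\psi_k\in\mathbb R^V$ be orthonormal. Let $q_1,\dots,q_N$ be quadratic forms with values in $[0,2]$ on unit vectors, where $N\le\eta k/10$. Suppose all but at most $\eta k/10$ of the vectors satisfy $q_j\le\eta/2$ for some $j$. Then their span has an orthonormal basis in which every vector satisfies $q_j\le\eta$ for some $j$.

*Proof.* Put each good vector in a group $j$ for which $q_j\le\eta/2$, and let $k_j$ be the size of group $j$. We have
$$\sum_j\lfloor\eta k_j/4\rfloor\ge0.9\,\eta k/4-N\ge\eta k/10 .$$
So the bad vectors can be distributed with at most $\eta k_j/4$ going to group $j$. The mean of $q_j$ over each nonempty enlarged group is at most $\eta/2+2\cdot\eta/4=\eta$.

Every quadratic form is constant on some orthonormal basis. Indeed, by continuity some unit vector attains the normalized trace, and one inducts on its orthogonal complement. Apply this to $q_j$ on the span of group $j$. ∎

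## 3. Proof of Theorem 1

An even trigonometric polynomial of degree $s$ in $\Theta$ is a polynomial of degree $s$ in $L$. Its $(x,y)$ entry therefore vanishes when $d(x,y)>s$.

**Random bands are local on average.** Take $u$ uniform in $[0,1]$. Put $I_j=[(j+u)\varepsilon,(j+1+u)\varepsilon)$ and $P_j=E(I_j)$ for $j\in\mathbb Z$. Let $\chi_j$ be the $2\pi$-periodic function equal to $1_{I_j}(|t|)$ on $[-\pi,\pi]$. Let $p_j$ be its convolution with the Fejér kernel of degree $s\ge0$. Then $p_j\ge0$ and $\sum_jp_j=1$.

The Fejér kernel has mass at most $\pi/((s+1)a)$ outside $(-a,a)$. So if $\theta\in[0,\pi]$ is at distance $a$ from the nearest band endpoint, then
$$\sum_j(\chi_j(\theta)-p_j(\theta))^2\le2\min\Big(1,\frac{\pi}{(s+1)a}\Big)^2 .$$
The distance $a$ is uniform on $[0,\varepsilon/2]$, so the right side has mean at most $8\pi/((s+1)\varepsilon)$. Summing over the eigenvalues of $\Theta$ bounds $\mathbb E\sum_j\|P_j-p_j(\Theta)\|_F^2$. Since also $\sum_j\|P_j\|_F^2=n$, we get
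$$\mathbb E\sum_j\sum_{d(x,y)>s}P_j(x,y)^2\le n\min\Big(1,\frac{8\pi}{(s+1)\varepsilon}\Big). \tag{2}$$

Let $\rho=\lceil C_1\eta^{-2}\log^2(1/\eta)/\varepsilon\rceil$, where $C_1$ is a large absolute constant. Consider the metric
$$c=\min(1,d/\rho)=\frac1\rho\sum_{s=0}^{\rho-1}1_{d>s}.$$
By (2), we can fix $u$ so that
$$\sum_j\sum_{x,y}c(x,y)P_j(x,y)^2\le8\pi n\,\frac{\log(\varepsilon\rho)}{\varepsilon\rho}.$$

**Orthogonalization.** Apply Lemma 5(b) in each band, with $A=V$ and $\delta=\eta^2/40$. We obtain an orthonormal basis of $\mathbb R^V$, each vector lying in one band, whose total cost is at most
$$\delta n+8\pi n\,\frac{\log(\varepsilon\rho)}{\varepsilon\rho}\log(e/\delta)\le\frac{\eta^2n}{20}.$$
Hence all but at most $\eta n/10$ of the vectors are $(\eta/2)$-concentrated on the ball of radius $\rho$ about their pivot.

**Absorption.** Let $X\subset V$ be a maximal set with pairwise distances greater than $2\rho$. If $|X|=1$, then $V$ is a ball of radius $2\rho$, and an eigenbasis proves the theorem.

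Otherwise the balls $B(x,\rho)$, $x\in X$, are disjoint, and by connectedness each has at least $\rho$ vertices. So $|X|\le n/\rho$. Every ball of radius $\rho$ lies in some $B(x,3\rho)$ with $x\in X$.

At most $6/\varepsilon$ bands meet $[0,\pi]$. For these bands and $x\in X$, define
$$q_{x,j}(\psi)=\|1_{V\setminus B(x,3\rho)}\psi\|^2+\|(1-P_j)\psi\|^2 .$$
There are at most $6n/(\varepsilon\rho)\le\eta n/10$ such forms. Lemma 7 gives the theorem with radius $3\rho$. ∎

## 4. Proof of Theorem 2

Now absorption must take place inside each band, however small its dimension. We split each band into isolated pieces, which need no absorption, and a part with enough vectors to absorb its own exceptions.

Choose an integer $K$ with $420\log(eK)/K\le\eta^2$, and set
$$\kappa=1/K,\qquad \tau=\frac{\kappa}{5000\,n^{10}},\qquad\Lambda=\log(n/\tau),\qquad T=\lceil60K\Lambda\rceil .$$
For band $i$, with $C_2$ a large absolute constant, put
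$$\ell=\frac{\min(w_i,w_{i+1})}{2T+3},\qquad r=\lceil C_2\Lambda/\ell\rceil,\qquad\rho=Kr .$$
We prove the theorem with radius $5\rho$, which has the required size.

### Step 1: choosing the cuts

Divide $J_i$ into $2T+3$ equal pieces. In the odd-numbered pieces choose points $t_i(0)<\dots<t_i(T+1)$. We can keep each point at distance at least $1/(2n+2)$ times the piece length from the spectrum of $\Theta$. Put $t_0(a)=-\infty$ and $t_{m+1}(a)=\infty$ for all $a$.

Fix $i$, and let $P_{a,b}=E([t_i(a),t_{i+1}(b)))$. Call $x$ **live** if $P_{a,b}(x,x)\ge\tau$. Let $D_{a,b}$ be the union of the balls $B(x,r)$ over live $x$. A component of the subgraph induced on $D_{a,b}$ is **large** if its diameter in the metric $d$ exceeds $2\rho$. Let $A_{a,b}$ be the union of the large components, and put
$$M_{a,b}=\sum_{x\in A_{a,b}}P_{a,b}(x,x)\in\{0\}\cup[\tau,n].$$

Passing from $(a,b)$ to $(a-1,b+1)$ can only enlarge the band, the live set, $A$ and $M$. Call $(a,b)\in\{1,\dots,T\}^2$ **unstable** if $M_{a-1,b+1}>(1+\kappa)M_{a,b}$. Each line $a+b=\text{const}$ contains at most $1+\Lambda/\log(1+\kappa)\le3K\Lambda$ unstable pairs. So at most $6K\Lambda T\le T^2/10$ pairs are unstable.

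Choose $a_0,\dots,a_{m+1}$ independently and uniformly in $\{1,\dots,T\}$. The event that $(a_i,a_{i+1})$ is unstable for band $i$ has probability at most $1/10$. It is mutually independent of all but two of the other such events. Since $3e/10<1$, the Lovász local lemma gives a choice for which none occurs. Set $t_i=t_i(a_i)$.

Now fix a band and its pair $(a,b)$, and drop these subscripts. Write $P=E(I)$ and $P'=E(I')=P_{a-1,b+1}$. Then $I'$ contains the open $\ell$-neighborhood of $I$, and
$$\sum_{x\in A}P'(x,x)\le(1+\kappa)M. \tag{3}$$
We may assume $\ell\ge1/n$, since otherwise $r\ge n$ and there is nothing to prove.

### Step 2: a polynomial filter

There is an even trigonometric polynomial $h$ of degree at most $r$ such that, on $[0,\pi]$,
$$0\le h\le1,\qquad h\ge1-\tau\text{ on }I,\qquad h\le\tau\text{ off }I'.$$

To construct it, let $p=\lceil8\pi/\ell\rceil\le26n$ and $S(t)=\sin(pt/2)/(p\sin(t/2))$. Then $|S|\le1/4$ for $\ell/2\le|t|\le\pi$, and $S\ge1/2$ for $|t|\le1/p$. With $j=\lceil\Lambda\rceil+4$, the probability density proportional to $S^{2j}$ has mass at most $\pi p4^{-j}\le\tau$ outside $(-\ell/2,\ell/2)$. Its degree is $j(p-1)\le r$. Convolve it with the periodic extension of the indicator of $\{t\in[-\pi,\pi]:\operatorname{dist}(|t|,I)\le\ell/2\}$.

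Since $(1_I-h)^2\le1_{I'\setminus I}+\tau^2$, inequality (3) gives
$$\sum_{x\in A}\ \sum_{y:\,d(x,y)>r}P(x,y)^2\le\sum_{x\in A}\|(P-h(\Theta))\delta_x\|^2\le\kappa M+n\tau^2. \tag{4}$$

### Step 3: few balls cover the large components

Let $z$ be live. The vector $v=h(\Theta)\delta_z$ is supported in $B(z,r)$, and
$$\|P'v\|^2\ge(1-\tau)^2\tau\ge\tau^2\ge\|(1-P')v\|^2 .$$
So the compression of $P'$ to $B(z,r)$ has norm at least $1/2$. Hence
$$\sum_{y\in B(z,r)}P'(y,y)\ge1/2. \tag{5}$$

Let $X\subset A$ be maximal with pairwise distances greater than $4\rho$. The component of any $x\in X$ reaches distance greater than $\rho$ from $x$. It therefore contains a vertex at distance exactly $5rj$ from $x$ for each integer $0\le j\le K/5$.

Each such vertex lies in a ball $B(z_j,r)$ with $z_j$ live. These balls are disjoint and lie in $A\cap B(x,2\rho)$. The balls $B(x,2\rho)$, $x\in X$, are also disjoint. By (3) and (5), $|X|K/10\le2M$, that is,
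$$|X|\le20\kappa M. \tag{6}$$

### Step 4: the components decouple

Partition $V$ into **classes**: the components of $D$, and singletons outside $D$. Let $f$ be the diagonal matrix given by independent uniform signs on the classes.

An edge between different classes has no live endpoint. So the columns of $[L,f]$ indexed by live vertices vanish. Also $\|[L,f]\|\le2\|L-1\|\le2$. Therefore
$$\|[L,f]P\|_F\le2\sqrt{n\tau}.$$

By the choice of cuts, eigenvalues of $\Theta$ inside and outside $I$ differ by at least $\ell/(n+1)\ge1/(2n^2)$. On $[0,\pi]$ we have $|\cos\theta-\cos\theta'|\ge2(\theta-\theta')^2/\pi^2$. So the corresponding eigenvalues of $L$ differ by at least $1/(20n^4)$. Writing the commutator in an eigenbasis gives
$$\|(1-P)fP\|_F^2\le1600\,n^9\tau\le\frac{\kappa}{3n}.$$

Let $c_0(x,y)$ be 1 if $x$ and $y$ lie in different classes, and 0 otherwise. Then
$$\mathcal E(c_0)=\tfrac12\mathbb E\|[f,P]\|_F^2=\mathbb E\|(1-P)fP\|_F^2\le\frac{\kappa}{3n}. \tag{7}$$

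### Step 5: the basis

Let $c_1$ equal $\min(1,d/\rho)$ on $A\times A$, zero on $(V\setminus A)\times(V\setminus A)$, and 1 on all other pairs. Both $c_0$ and $c_1$ are pseudometrics. Pairs in $A$ at distance at most $r$ contribute at most $\kappa M$ to $\mathcal E(c_1)$. With (4) and (7), this gives $\mathcal E(c_1)\le2\kappa M+\kappa$.

Run the random Gram–Schmidt process on the range of $P$. Apply Lemma 5(a) to $c_0$, and Lemma 5(b) to $c_1$ with $\delta=\kappa$. By Markov's inequality with factor 3, some outcome satisfies both
$$\sum_lc_0[l]\le\kappa,\qquad\sum_{l:\,s_l\in A}c_1[l]\le(9M+3)\,\kappa\log(eK). \tag{8}$$

A vector with pivot outside $A$ is $\kappa$-concentrated on the class of its pivot. That class has diameter at most $2\rho$, so we keep these vectors.

Let $k_A$ be the number of pivots in $A$. If $k_A=0$ we are done. Otherwise, since $M=\sum_l\|1_A\psi_l\|^2$, the first bound in (8) gives $|M-k_A|\le\kappa$. Thus $M\le2k_A$, and the second sum in (8) is at most
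$$21k_A\kappa\log(eK)\le\eta^2k_A/20 .$$

So all but at most $\eta k_A/10$ of these $k_A$ vectors are $(\eta/2)$-concentrated on some $B(x,5\rho)$ with $x\in X$. By (6), $|X|\le40\kappa k_A\le\eta k_A/10$. Apply Lemma 7 to these vectors and the forms $\|1_{V\setminus B(x,5\rho)}\psi\|^2$. The new vectors have the same span, so they remain in the band. ∎

## 5. Proof of Theorem 3

Here we orthogonalize Gaussian wave packets. Let $g>0$ be the function whose square is the $N(0,\sigma^2)$ density, where $\sigma=1/(2R)$. For the unitary Fourier transform, $|\hat g|^2$ is the $N(0,R^2)$ density. The vectors
$$\phi_{x,u}=g(L-u)\delta_x,\qquad(x,u)\in V\times\mathbb R,$$
form a Parseval frame. By Plancherel's theorem, for any matrix $F$ and vector $\psi$,
$$\int\|Fg(L-u)\psi\|^2du=\mathbb E_t\|Fe^{itL}\psi\|^2,\qquad t\sim N(0,R^2). \tag{9}$$
Run the process of Section 2 on this frame, with pivots $(x_l,u_l)$.

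**Frequency.** The cost $c=(u-u')^2$ has type 2. In an eigenbasis of $L$ one computes
$$\mathcal E(c)=\iint(u-u')^2\operatorname{tr}\big(g(L-u)^2g(L-u')^2\big)\,du\,du'=2\sigma^2n$$
and $c[l]=\|(L-u_l)\psi_l\|^2+\sigma^2$. Lemma 5(a) gives
$$\mathbb E\,\Delta_\lambda^2(\psi_l)\le\frac{n}{2R^2l}. \tag{10}$$

**Space.** Let $f_x$ be multiplication by $d(x,\cdot)$. This function changes by $0$ or $\pm1$ along each edge. With $U=e^{i\pi f_x/2}$, it follows that
$$2i[f_x,L]=U(L-1)U^*-U^*(L-1)U .$$
Hence $\|[f_x,L]\|\le1$, and Duhamel's formula gives $\|[f_x,e^{itL}]\|\le|t|$.

Take the type 4 cost $c=d(x,x')^2$. Applying (9) twice, with $t,t'$ independent, and using $f_x\delta_x=0$, we get
$$\mathcal E(c)=\sum_x\mathbb E_{t,t'}\|f_xe^{i(t+t')L}\delta_x\|^2\le2R^2n .$$
Also $\|f_{x_l}\psi_l\|\le\|f_{x_l}e^{itL}\psi_l\|+|t|$. So (9) gives $\Delta_g^2(\psi_l)\le2c[l]+2R^2$.

Bourgain's embedding theorem [3] provides a map $F$ from $V$ to a Euclidean space with
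$$d(x,y)\le\|F(x)-F(y)\|\le D\,d(x,y),\qquad D\le C\log n .$$
The cost $\|F(x)-F(x')\|^2$ has type 2 and lies between $c$ and $D^2c$. Applying Lemma 5(a) to both costs gives
$$\mathbb E\,\Delta_g^2(\psi_l)\le6R^2\min\{(n/l)^3,\ D^2n/l\}. \tag{11}$$

**Conclusion.** By (10), (11) and Jensen's inequality, the averages over $l$ of
$$\Delta_g^{1/2},\qquad\Delta_\lambda,\qquad\Delta_g^2,\qquad\Delta_\lambda^2$$
have expectations at most $C\sqrt R$, $C/R$, $CR^2\log^3n$ and $CR^{-2}\log n$, respectively. With positive probability all four averages are at most five times these bounds. The last two give part 2. Markov's inequality over $l$, applied to the first two, gives part 1. ∎

## 6. Proof of Theorem 4

Topological obstructions to localized bases are well known [10, 14]. We realize one in an unweighted graph. We detect it by the change in the rank of a projection under a weak magnetic field, an idea that goes back to Středa [19]. For real matrices the first-order change cancels, so we work in four dimensions and use the second-order term.

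### Twisting

Consider matrices whose row and column indices are each assigned a **site** in $\mathbb Z_N^4$. Such a matrix has **range** at most $\rho$ if its entries vanish between sites at $\ell_\infty$-distance greater than $\rho$.

For $b\in\{0,\pm1/N\}$, define $A^b$ by multiplying each entry from site $y$ to site $y+\xi$ by
$$\omega(y+\xi,y)=\exp\Big(2\pi ib\big[(y_1+\tfrac12\xi_1)\xi_2+(y_3+\tfrac12\xi_3)\xi_4\big]\Big),$$
where $\xi\in\mathbb Z^4$ is the shortest representative. For range less than $N/2$, twisting preserves adjoints and Frobenius norms.

If $A$ and $B$ have range at most $\rho\in\mathbb N$, and $N\ge100\rho^2$, then
$$\|A^b\|\le C\|A\|,\qquad\|A^bB^b-(AB)^b\|\le C\frac{\rho^2}{N}\|A\|\|B\|. \tag{12}$$

To see this, use coordinates centered in a cube of radius $3\rho$. There
$$\omega(x,y)=u(x)\overline{u(y)}\,e^{\pi ib\,\sigma(x,y)},\qquad\sigma=x_2y_1-x_1y_2+x_4y_3-x_3y_4,$$
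for a unimodular function $u$. On this cube, entrywise multiplication by $\sigma$ increases operator norms by a factor of at most $36\rho^2$. By the exponential series, twisting on the cube is therefore conjugation by $u$, up to relative error $C\rho^2/N$.

This proves (12) on vectors supported in the concentric cube of radius $\rho$. For a general vector, partition the torus into boxes with sides between $\rho$ and $2\rho$. The images of the resulting pieces have bounded overlap, and (12) follows.

### A real matrix whose spectral rank changes

Let $4\mid N$ and $\alpha=\frac12+b$. On $\mathbb Z_N^2$ define
$$U\delta_y=\delta_{y+e_1},\qquad W_\alpha\delta_y=e^{2\pi i\alpha y_1}\delta_{y+e_2}.$$
Identify a 1-periodic function of $t$ with the corresponding function of $U=e^{2\pi it}$. Then $W_\alpha f(t)=f(t+\alpha)W_\alpha$.

Let $f_\alpha$ rise linearly from 0 to 1 on $[0,\frac14]$, equal 1 on $[\frac14,\alpha]$, fall linearly to 0 on $[\alpha,\alpha+\frac14]$, and vanish on the rest of $[0,1]$. Let $g=(f_\alpha-f_\alpha^2)^{1/2}1_{[0,1/4]}$, which does not depend on $\alpha$. Then
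$$g(t)g(t+\alpha)=0,\qquad g(t)\big(f_\alpha(t)+f_\alpha(t+\alpha)\big)=g(t),$$
$$f_\alpha(t)-f_\alpha(t)^2=g(t)^2+g(t-\alpha)^2 .$$
These identities show that $p_\alpha=f_\alpha+gW_\alpha+W_\alpha^*g$ is an orthogonal projection. This is Rieffel's construction [16]. Its rank is
$$\operatorname{tr}p_\alpha=N\sum_{j=0}^{N-1}f_\alpha(j/N)=\alpha N^2 .$$

Let $\delta>0$ be a small absolute constant, fixed at the end. No constant $C$ below depends on it. In $p_{1/2}$, replace $f_{1/2}$ and $g$ by real-valued trigonometric polynomials within uniform distance $\delta$, with coefficients in $\mathbb Q(i)$. Call the result $h$. For large $N$, its range $r_0$ and its set of entries do not depend on $N$.

Twisting in two dimensions fixes $U^j$ and sends $U^jW_{1/2}$ to $e^{\pi ibj}U^jW_{1/2+b}$. So $\|h^b-p_{1/2+b}\|\le4\delta$ for large $N$.

Put $S=h\otimes h$ on $\mathbb Z_N^4$, and
$$H=\begin{pmatrix}\operatorname{Re}S&-\operatorname{Im}S\\ \operatorname{Im}S&\operatorname{Re}S\end{pmatrix},$$
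with real and imaginary parts taken entrywise. This is a real symmetric matrix with two indices per site. A fixed $2\times2$ unitary conjugates $H^b$ to $S^b\oplus\overline{S^{-b}}$. Hence
$$H^b\text{ is within }C\delta\text{ of a projection of rank }\big((\tfrac12+b)^2+(\tfrac12-b)^2\big)N^4=(\tfrac12+2b^2)N^4. \tag{13}$$
Let $\Pi$ be the spectral projection of $H$ for the eigenvalues near 1.

### The graph

Choose an even $m>0$ such that $\tilde H=mH$ has even integer entries. Put $s_v=\sum_{u\ne v}|\tilde H_{uv}|$, and choose an even $k_0\ge\max_v(s_v+|\tilde H_{vv}|)$. Both $m$ and $k_0$ can be taken independent of $N$. Set
$$q=4k_0+m,\qquad a_v=(k_0+\tilde H_{vv}-s_v)/2 .$$
Replace each index $v$ by two sets $v^+,v^-$ of $q$ vertices each, and add edges as follows.

- For $u\ne v$, join $u^\pm$ to $v^\pm$ if $\tilde H_{uv}>0$, or to $v^\mp$ if $\tilde H_{uv}<0$, by $|\tilde H_{uv}|$-regular bipartite graphs.
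- Put an $a_v$-regular graph on each of $v^+$ and $v^-$.
- Join $v^+$ to $v^-$ by a $(q-a_v-s_v)$-regular bipartite graph.

The result is $q$-regular and has $n=4qN^4$ vertices.

Let $J$ be the isometry with columns $(1_{v^+}-1_{v^-})/\sqrt{2q}$. The adjacency matrix preserves the image of $J$ and acts there as $\tilde H+k_0-q$, which is at most $-2k_0-m$. It differs in norm by at most $2k_0$ from the adjacency matrix of the disjoint complete bipartite graphs on the pairs $(v^+,v^-)$. So on the orthogonal complement it is at least $-2k_0$.

Thus $J\Pi J^*$ is a spectral projection of $L$, whose eigenvalues are separated from the others by at least $m/(2q)$. The same separation holds for $\Theta$. Put $\varepsilon_0=m/(3q)$.

### Counting dimensions

Let $\rho=r_0R$ and $N=N_0R^2$, where $N_0$ is a sufficiently large multiple of 4 independent of $R$. Suppose an orthonormal basis has every vector $\eta$-concentrated on a ball of radius $R$ and on an interval of length $\varepsilon_0$, with $\eta<1/2$.

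Each vector is within $\sqrt\eta$ of the image or of the kernel of $J\Pi J^*$. Let $\Psi_0$ have as columns the $k$ vectors near the image, and put $\Psi=J^*\Psi_0$. Then
$$\|\Psi\|\le1,\qquad\|\Psi^*\Psi-1\|_F^2\le\eta n,\qquad\|\Psi\Psi^*-\Pi\|_F^2\le\eta n .$$
For the second bound, note that $0\le1-\Psi^*\Psi\le1$ has trace at most $\eta n$. For the third, evaluate $\Psi_0\Psi_0^*-J\Pi J^*$ on the basis. Assign to each column the site of the center of its ball.

Let $\mathcal S_\rho$ denote entrywise multiplication by
$$\prod_{j=1}^4\Big(2\big(1-\tfrac{|\xi_j|}{2\rho}\big)_+-\big(1-\tfrac{|\xi_j|}{\rho}\big)_+\Big).$$
This factor lies in $[0,1]$, equals 1 for $|\xi|_\infty\le\rho$, and vanishes for $|\xi|_\infty\ge2\rho$. Tent functions are positive definite, so $\mathcal S_\rho$ increases operator norms by a factor of at most $3^4$.

Thus $\Phi=\mathcal S_\rho\Psi$ has range at most $2\rho$ and norm at most 81, and $\|\Phi-\Psi\|_F^2\le\eta n$. Consequently
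$$\Phi^*\Phi=1+Y_1,\qquad\Phi\Phi^*=H+X+Y_2,$$
with Hermitian errors satisfying $\|X\|\le C\delta$ and $\|Y_i\|_F^2\le C\eta n$. By applying $\mathcal S_{4\rho}$, which fixes $\Phi\Phi^*$ and $H$, we may assume that all the errors have range at most $8\rho$.

Now twist, and use (12) and (13). Up to errors of operator norm $C\delta$:

- $(\Phi^b)^*\Phi^b$ is the $k\times k$ identity plus $Y_1^b$;
- $\Phi^b(\Phi^b)^*$ is a projection of rank $(\frac12+2b^2)N^4$ plus $Y_2^b$.

Fix $\delta$ so that every error $C\delta$ above is at most $1/4$. By the Hoffman–Wielandt inequality, the number of eigenvalues above $1/2$ of each product differs from the corresponding rank by at most $16\|Y_i\|_F^2$. The two products have the same nonzero eigenvalues, so
$$\big|k-(\tfrac12+2b^2)N^4\big|\le C\eta n .$$

Comparing $b=0$ with $b=1/N$ gives $2N^2\le C\eta qN^4$. Thus $\eta>c_*R^{-4}$ for a constant $c_*>0$. If the graph is disconnected, one of its components also has no such basis, since bases of the components could otherwise be combined. ∎

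## 7. Diffusion kernels can be far from optimal

For the normalized Laplacian, let $\gamma_o(s)$ be the least squared graph spread about $o$ among unit vectors with $\langle\psi,L\psi\rangle=s$. Agaskar and Lu [1, Section V] conjectured that the diffusion kernels $e^{-tL}\delta_o$ are always close to this curve. We show that they need not be within any constant factor of it.

**Proposition 8.** For every $K$ there are a tree, a vertex $o$ and a time $t$ such that the normalized kernel $e^{-tL}\delta_o$ has squared spread about $o$ greater than $K\gamma_o(s)$, where $s$ is its spectral spread.

*Proof.* By [1], $\gamma_o$ is convex, $\gamma_o(1)=0$ and $s\in(0,1]$. So $\gamma_o(s)\le\gamma_o(0)$.

Take a path $v_0v_1\dots v_m$, attach $N$ leaves to $v_0$, and let $o=v_1$. As $N\to\infty$,
$$\gamma_o(0)=\frac{\sum_v\deg(v)\,d(o,v)^2}{\sum_v\deg(v)}\longrightarrow\frac52 .$$
Also $L(v_0,v_1)\to0$. So for fixed $t$, the kernel $e^{-tL}\delta_o$ approaches $e^{-tL_0}\delta_o$ in norm, where $L_0$ is the principal submatrix on $v_1,\dots,v_m$.

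As $t\to\infty$, the direction of $e^{-tL_0}\delta_o$ tends to that of the positive eigenvector $\sqrt{\deg v_j}\,\sin(\pi j/2m)$. Its squared spread about $o$ is of order $m^2$. Choose $m$ large, then $t$, then $N$. ∎

## 8. What remains open

Theorems 1 and 2 do not control where the exceptional fraction $\eta$ of each vector's energy lies. Theorem 3 controls second moments for most vectors and in the mean, and I do not know whether $\Delta_g\le CR$ and $\Delta_\lambda\le C/R$ can hold for every vector of a basis. Also open are the exact exponent of $\eta$ in Theorem 1, the gap between $\log n$ and $\log^2n$ in Theorem 2, and whether such bases can be chosen to admit fast transforms.

## References

1. A. Agaskar, Y. M. Lu, *A spectral graph uncertainty principle*, arXiv:1206.6356.
2. A. Bols, *Localization dichotomy for Hall insulators on the lattice*, arXiv:2610.08278.
3. J. Bourgain, *On Lipschitz embedding of finite metric spaces in Hilbert space*, Israel J. Math. 52 (1985).
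4. J. Bourgain, *A remark on the uncertainty principle for Hilbertian basis*, J. Funct. Anal. 79 (1988).
5. Y. Chen, E. Epperly, J. Tropp, R. Webber, *Randomly pivoted Cholesky*, arXiv:2207.06503.
6. R. Coifman, M. Maggioni, *Diffusion wavelets*, Appl. Comput. Harmon. Anal. 21 (2006).
7. A. Damle, L. Lin, L. Ying, *Compressed representation of Kohn–Sham orbitals via selected columns of the density matrix*, arXiv:1408.4926.
8. I. Daubechies, S. Jaffard, J.-L. Journé, *A simple Wilson orthonormal basis with exponential decay*, SIAM J. Math. Anal. 22 (1991).
9. D. Hammond, P. Vandergheynst, R. Gribonval, *Wavelets on graphs via spectral graph theory*, Appl. Comput. Harmon. Anal. 30 (2011).
10. M. Hastings, T. Loring, *Almost commuting matrices, localized Wannier functions, and the quantum Hall effect*, arXiv:0910.5490.
11. J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, *Determinantal processes and independence*, Probab. Surv. 3 (2006).
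12. S. Li, Y. Jin, D. Shuman, *Scalable M-channel critically sampled filter banks for graph signals*, arXiv:1608.03171.
13. N. Marzari, D. Vanderbilt, *Maximally localized generalized Wannier functions for composite energy bands*, Phys. Rev. B 56 (1997).
14. D. Monaco, G. Panati, A. Pisante, S. Teufel, *Optimal decay of Wannier functions in Chern and quantum Hall insulators*, Comm. Math. Phys. 359 (2018).
15. S. Narang, A. Ortega, *Perfect reconstruction two-channel wavelet filter banks for graph structured data*, IEEE Trans. Signal Process. 60 (2012).
16. M. Rieffel, *C\*-algebras associated with irrational rotations*, Pacific J. Math. 93 (1981).
17. D. Shuman, *Localized spectral graph filter frames*, arXiv:2006.11220.
18. D. Shuman, B. Ricaud, P. Vandergheynst, *Vertex-frequency analysis on graphs*, arXiv:1307.5708.
19. P. Středa, *Theory of quantised Hall conductivity in two dimensions*, J. Phys. C 15 (1982).
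20. M. Tsitsvero, S. Barbarossa, P. Di Lorenzo, *Signals on graphs: uncertainty principle and sampling*, arXiv:1507.08822.
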